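\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\DeclareMathOperator{\Tr}{Tr}

\title[2-positive maps on $M_3(\C)$]{A short proof that 2-positive maps from $M_3(\C)$ to $M_3(\C)$ are decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yang, Leung and Tang, obtained independently by Choi, that 2-positive maps on $M_3(\C)$ are decomposable. It uses neither Woronowicz's theorem on $M_2(\C)\to M_3(\C)$ nor St{\o}rmer's theorem on $M_2(\C)$. A dimension count gives a basis in which one off-diagonal block of a two-qutrit state has rank at most one. If the state has positive partial transpose, an explicit formula then decomposes it into vectors of Schmidt rank at most two.
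\end{abstract}

\maketitle

\section{Introduction}

Write $M_n(\C)$ for the complex $n\times n$ matrices, $E_{ij}$ for the matrix units, $e_i$ for the standard basis vectors and $\tau_n$ for the transpose map. The notation $A\ge0$ means that $A$ is positive semi-definite, and $A>0$ that it is positive definite.

\begin{defn}
A linear map $\phi:M_m(\C)\to M_n(\C)$ is \emph{$k$-positive} if $id_k\otimes\phi$ preserves positive semi-definiteness, and \emph{$k$-copositive} if $\tau_k\otimes\phi$ does. It is \emph{completely} positive or copositive if the respective condition holds for all $k$. A sum of a completely positive map and a completely copositive map is called \emph{decomposable}.
\end{defn}

We identify $\rho=\sum_{i,j}E_{ij}\otimes\rho_{ij}\in M_m(\C)\otimes M_n(\C)$ with the block matrix $[\rho_{ij}]$. Its partial transpose is $\rho^\Gamma=[\rho_{ji}]$, and $\rho$ is \emph{PPT} if $\rho\ge0$ and $\rho^\Gamma\ge0$.

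\begin{defn}
The \emph{Schmidt rank} of $z\in\C^m\otimes\C^n$ is the least number of product vectors $x\otimes y$ whose sum is $z$. Let $\V_k$ be the convex cone generated by the matrices $zz^*$ with $z$ of Schmidt rank at most $k$. Its elements have \emph{Schmidt number} at most $k$, and those of $\V_1$ are \emph{separable}.
\end{defn}

The cone $\V_k$ is closed, because its elements of trace one form the convex hull of a compact set. It is invariant under $\rho\mapsto(S^*\otimes I)\rho(S\otimes I)$ for $S\in M_m(\C)$.

Cho, Kye and Lee \cite{CKL} found that the 2-positive generalized Choi maps are decomposable, and Kye \cite{Kye} asked whether the same is true of all 2-positive maps on $M_3(\C)$. The dual statement, that PPT states on $\C^3\otimes\C^3$ have Schmidt number at most two, was conjectured by Sanpera, Bru{\ss} and Lewenstein \cite{SBL}. Both were proved by Yang, Leung and Tang \cite{YLT}, and independently by Choi.

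The proof in \cite{YLT} subtracts a completely positive map and is left with an arbitrary positive map from $M_2(\C)$ to $M_3(\C)$. The difficulty then lies in Woronowicz's theorem \cite{Wor} that all such maps are decomposable, or equivalently that all PPT matrices on $\C^2\otimes\C^3$ are separable. Kaliuzhnyi-Verbovetskyi, Spitkovsky and Woerdeman \cite{KSW} gave another proof of that theorem, based on their analysis of normal completions of matrices.

Woronowicz's theorem says more than is needed. It shows that \emph{every} compression of a two-qutrit PPT state to a plane in the first factor is separable, while \emph{one} such plane suffices. The idea of choosing the plane to suit the state is due to Lee \cite{Lee}, in the setting of $\C^4\otimes\C^4$. He uses a theorem of Kiem, Kye and Na \cite{KKN} to give two off-diagonal blocks a common kernel vector, and then applies Woronowicz's theorem. We ask instead that an off-diagonal block have rank at most one. This condition is complex algebraic, so counting dimensions is enough to meet it, and it allows a separable decomposition to be written down directly. Apart from linear algebra and the mean value property, we use only Choi's criterion for complete positivity, the separation theorem for convex cones, and the projective dimension theorem.

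Section~2 gives the explicit decomposition. In Section~3 we choose the plane and deduce both conjectures (Theorems~\ref{thm:states} and~\ref{thm:maps}).

\section{A decomposition for PPT matrices with a rank one corner}

The product vectors in our decomposition are indexed by the unit circle. Throughout, $\int$ denotes the mean over $|\zeta|=1$.

\begin{thm}\label{thm:corner}
Let $A,C\in M_n(\C)$ and $a,b\in\C^n$, and put
\[
\sigma=\begin{pmatrix}A&ab^*\\ ba^*&C\end{pmatrix}.
\]
If $\sigma>0$ and $\sigma^\Gamma>0$, then $\sigma$ is separable.
\end{thm}

The following estimate handles the diagonal blocks. For $A>0$ write $|x|_A=\|A^{-1/2}x\|$.

\begin{lem}\label{lem:mean}
Suppose that $|a|_A<1$ and $|b|_A<1$, and let $\alpha=a^*A^{-1}b$. Then $|\alpha|<1$ and
\[
\int\frac{(a+\zeta b)(a+\zeta b)^*}{|1+\alpha\zeta|^2}\ \le\ A .
\]
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality gives $|\alpha|<1$. Let $V$ be the $n\times2$ matrix with columns $a,b$, and let $M=\left(\begin{smallmatrix}1&\alpha\\ \bar\alpha&1\end{smallmatrix}\right)>0$. Expanding $1/(1+\alpha\zeta)$ as a geometric series, we find
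\[
\int\frac1{|1+\alpha\zeta|^2}\begin{pmatrix}1&\bar\zeta\\ \zeta&1\end{pmatrix}
=\frac1{1-|\alpha|^2}\begin{pmatrix}1&-\alpha\\ -\bar\alpha&1\end{pmatrix}=M^{-1},
\]
so the mean in the statement equals $VM^{-1}V^*$. The matrix $M-V^*A^{-1}V$ is diagonal with positive diagonal entries. Hence $\|A^{-1/2}VM^{-1/2}\|\le1$, which says that $VM^{-1}V^*\le A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Since $\sigma>0$, we have $|a|_A|b|_C=\|A^{-1/2}ab^*C^{-1/2}\|<1$. Likewise $\sigma^\Gamma>0$ gives $|b|_A|a|_C<1$. So, reading $1/0$ as $\infty$, we can choose $s,t$ with
\[
|a|_A<s<1/|b|_C,\qquad |b|_A<t<1/|a|_C .
\]
Replace $a,b,C$ by $a/s$, $b/t$, $C/(st)^2$. This multiplies $\sigma$ on both sides by $\operatorname{diag}(1,1/(st))\otimes I$, so it does not affect separability. Now $|a|_A,|b|_A,|a|_C,|b|_C$ are all less than $1$.

Put $\alpha=a^*A^{-1}b$ and $\gamma=a^*C^{-1}b$, and consider the product vectors
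\[
z(\zeta)=\Big(\frac{e_1}{1+\alpha\zeta}+\frac{\bar\zeta\,e_2}{1+\bar\gamma\bar\zeta}\Big)\otimes(a+\zeta b),\qquad |\zeta|=1 .
\]
By Lemma~\ref{lem:mean}, the diagonal blocks $A_0,C_0$ of $\int zz^*$ satisfy $A_0\le A$ and $C_0\le C$. The upper right block of $zz^*$ is
\[
\frac{(a+\zeta b)(\zeta a^*+b^*)}{(1+\alpha\zeta)(1+\gamma\zeta)} .
\]
This function is holomorphic on the closed unit disc, so its mean is its value at $0$, namely $ab^*$. Therefore
\[
\sigma=\int zz^*+E_{11}\otimes(A-A_0)+E_{22}\otimes(C-C_0),
\]
and all three terms are separable.
\end{proof}

\section{The situation in $M_3(\C)\otimes M_3(\C)$}

We now show that a rank one corner can always be arranged. The tool is the projective dimension theorem \cite[Theorem~I.7.2]{Har}: projective varieties of dimensions $r$ and $s$ in $\mathbb P^N(\C)$ intersect if $r+s\ge N$. In particular, an irreducible algebraic cone of dimension $d$ in a complex vector space has a non-zero point in every linear subspace of codimension less than $d$.

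\begin{lem}\label{lem:count}
Let $\rho\in M_3(\C)\otimes M_3(\C)$ be positive definite. There is an invertible $S\in M_3(\C)$ such that the $(1,2)$ block of $(S^*\otimes I)\rho(S\otimes I)$ has rank at most one.
\end{lem}

\begin{proof}
The matrices in $M_3(\C)$ of rank at most one form an irreducible algebraic cone of dimension $5$, the cone over $\mathbb P^2\times\mathbb P^2$. Pairs $(X,Y)$ of such matrices therefore form one of dimension $10$. The equation $Y=\sum_{i,j}X_{ij}\rho_{ij}$ imposes $9$ linear conditions, so it has a non-zero solution in this cone. Necessarily $X\ne0$. Write $X_{ij}=\bar u_iv_j$ with $u,v\ne0$, so that
\[
Y=(u^*\otimes I)\rho(v\otimes I).
\]
If $u$ and $v$ were parallel, $Y$ would be a non-zero multiple of a positive definite matrix and would have rank three. So they are independent, and we take them as the first two columns of $S$.
\end{proof}

\begin{thm}\label{thm:states}
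Every PPT matrix $\rho\in M_3(\C)\otimes M_3(\C)$ lies in $\V_2$.
\end{thm}

\begin{proof}
As $\V_2$ is closed, we may add $\varepsilon I$ and assume that $\rho>0$ and $\rho^\Gamma>0$. The substitution in Lemma~\ref{lem:count} turns $\rho^\Gamma$ into $(\bar S^*\otimes I)\rho^\Gamma(\bar S\otimes I)$. It thus preserves both inequalities and does not affect membership of $\V_2$. So we may also assume that $\rho_{12}$ has rank at most one.

By Theorem~\ref{thm:corner}, the corner $\sigma=[\rho_{ij}]_{i,j=1}^2$ is a sum $\sum_kz_kz_k^*$ with product vectors $z_k\in\C^2\otimes\C^3$. Write
\[
\rho=\begin{pmatrix}\sigma&K\\ K^*&\rho_{33}\end{pmatrix},
\qquad w_k=z_k+e_3\otimes K^*\sigma^{-1}z_k .
\]
Each $w_k$ has Schmidt rank at most two, and
\[
\rho=\sum_kw_kw_k^*+E_{33}\otimes(\rho_{33}-K^*\sigma^{-1}K).
\]
The Schur complement in the last term is positive, so that term is separable.
\end{proof}

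The statement about maps follows by the usual duality. Recall Choi's criterion \cite{Choi}: $\phi$ is completely positive if and only if its Choi matrix $C_\phi=[\phi(E_{ij})]$ is positive semi-definite.

\begin{thm}\label{thm:maps}
If a linear map $\phi:M_3(\C)\to M_3(\C)$ is 2-positive or 2-copositive, then it is decomposable.
\end{thm}

\begin{proof}
Composition with $\tau_3$ on the right exchanges $k$-positive and $k$-copositive maps, so it suffices to treat a 2-positive $\phi$. For $z=x_1\otimes y_1+x_2\otimes y_2$ we have
\[
z^*C_\phi z=\sum_{p,q=1}^2y_p^*\,\phi(\bar x_p\bar x_q^{\,*})\,y_q\ge0,
\]
because the block matrix $[\bar x_p\bar x_q^{\,*}]$ is positive semi-definite. Theorem~\ref{thm:states} now gives $\Tr(C_\phi\rho)\ge0$ for every PPT matrix $\rho$.

The convex cone $\{P+Q^\Gamma:P,Q\ge0\}$ is closed, since $\Tr(P+Q^\Gamma)=\Tr P+\Tr Q$ bounds $P$ and $Q$. Its dual among the hermitian matrices is the cone of PPT matrices. By the separation theorem, $C_\phi=P+Q^\Gamma$ for some $P,Q\ge0$. Let $\psi_1,\psi_2$ be the completely positive maps with Choi matrices $P,Q$. Then $\phi=\psi_1+\psi_2\circ\tau_3$.
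\end{proof}

As in \cite{YLT}, this has an immediate consequence.

\begin{cor}
An indecomposable positive map on $M_3(\C)$ is atomic, that is, it is not a sum of a 2-positive map and a 2-copositive map.
\end{cor}

\begin{exmp}
Let $\omega=\sum_ie_i\otimes e_i$ and $t>0$. With indices taken modulo $3$, the PPT matrices
\[
\rho_t=\omega\omega^*+\sum_{i=1}^3\big(t\,E_{ii}\otimes E_{i+1,i+1}+t^{-1}E_{i+1,i+1}\otimes E_{ii}\big)
\]
go back to St{\o}rmer \cite{St82}. Their $(1,2)$ block is $E_{12}$, so no change of basis is needed. Although $\rho_t$ is singular, the construction still works with $\alpha=\gamma=0$. It produces the vectors
\[
w(\zeta)=(e_1+t^{-1/2}\bar\zeta e_2)\otimes(e_1+t^{1/2}\zeta e_2)+e_3\otimes e_3
\]
of Schmidt rank two, and $\rho_t-\int ww^*$ is a diagonal matrix with non-negative entries.
\end{exmp}

\begin{rem}
On $\C^d\otimes\C^d$, the count in Lemma~\ref{lem:count} requires $2(2d-1)>d^2$, which for $d\ge2$ holds exactly when $d=2$ or $d=3$. For $d=2$, the lemma and Theorem~\ref{thm:corner} show that PPT matrices on $\C^2\otimes\C^2$ are separable. So the same argument also proves St{\o}rmer's theorem \cite{St63} that positive maps on $M_2(\C)$ are decomposable.
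\end{rem}

\section{Acknowledgement}

Besides Lee's idea of choosing the plane, two ingredients come from earlier work. The Schur complement step in Theorem~\ref{thm:states} is the dual form of Choi's peeling argument in \cite{YLT}, and is a case of the local projection bound of Chen, Yang and Tang \cite{CYT}. The average over the circle in Section~2 was suggested by the separability of positive block Toeplitz matrices \cite{GB}.

\end{document}
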